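\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sa}{\mathsf{s}}
\newcommand{\spr}{\mathsf{p}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sba}{\mathsf{b}}

\title{Four individuals determine the genealogy\\ of a branching population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grow a branching population with arbitrary types in an arbitrary environment, and sample $k$ individuals. How large must $k$ be before the limiting genealogy is settled? Provided no single ancestor is expected to have a macroscopic progeny, four is enough: if the population size and the genealogy of four individuals converge to those of a continuous-state branching process, then the same is true for every $k$. The Brownian class needs less. In the absence of triple mergers, Yaglom's exponential law for the size alone forces the universal critical genealogy, up to an explicit time change. Both results assume only a finite mean, and no mixing of the types.
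\end{abstract}

\section{Introduction}

Let $E$ be a measurable space of \emph{types}, and let $E_*\subset E$ be a measurable set of \emph{census types}. Start a population from one individual of type $o$. An individual of type $x\notin E_*$ has a finite or countable family of children, whose types have a joint law depending only on $x$, and different individuals reproduce independently. Individuals of census type have no children. We write $N$ for the number of census individuals, assume that $0<\E[N]<\infty$, and call this a \emph{branching population}.

A type may record time, position, age and a deterministic environment, and any particle we wish to count can be given a child of census type. So $N$ could be the size of a generation in a multitype Galton--Watson process in varying environment, the number of particles alive at time $T$ in a branching Markov or Crump--Mode--Jagers process, or the number of visits of a branching random walk to a set.

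When $N\ge k$, choose distinct census individuals $U_1,\dots,U_k$ uniformly. For continuous-time Galton--Watson trees, Johnston \cite{J} found the exact law of their genealogy. In the critical finite-variance case this law has a universal scaling limit \cite{HJR,J}, and heavy tails lead to a family of stable limits \cite{HJP}. Such limits have since been found in many models with types. The usual proof follows $k$ lines of descent for each $k$ in turn, and relies on a mixing hypothesis to make the types disappear.

Our aim is to show that this infinite list of problems is in fact finite. Under a negligibility condition on individuals, convergence for $k=4$ implies convergence for all $k$, in every single-type universality class with finite mean. For the class of \cite{HJR,J}, one only has to know the limit law of $N$ and to rule out triple mergers. The mechanism is easiest to see for three individuals, so we look at this case first and state the results in Section~3.

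\section{The case $k=3$}

Fix a scale $a$, and let $h(x)$ be the expected value of $N/a$ when the initial type is $x$. Weight the law of the tree by $N$, choose a census individual $\xi$ uniformly, and call the resulting law $\Q$. Let $S_j$ be the sum of $h$ over the siblings of the ancestor of $\xi$ in generation $j$, and put $A=\sum_jS_j$. Every other census individual descends from one of these siblings, so
\[
\frac{\E[N(N-1)]}{a\,\E[N]}=\Q[A].
\]
Now count ordered triples of distinct census individuals. The triples in which the second individual leaves the ancestral line of the first strictly before the third does contribute $\Q[\sum_{i<j}S_iS_j]$. By symmetry they make up exactly one third of the triples whose tree is binary. Therefore
\[
\frac{\E[N(N-1)(N-2)]}{a^2\,\E[N]}=\frac32\,\Q[A^2]-\frac32\,\Q\Big[\sum_jS_j^2\Big]+(\text{triple mergers}).
\]
Suppose for the moment that $N$ is large when it is non-zero, and that the last two terms can be ignored. Then
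\[
\frac{\E[N]\,\E[N^3]}{\E[N^2]^2}\approx\frac32\,\frac{\Q[A^2]}{\Q[A]^2}\ \ge\ \frac32 .
\]
A variable which is exponential when it is non-zero gives exactly $3/2$. Yaglom's law is thus a case of equality in the Cauchy--Schwarz inequality, and it should force $A$ to be deterministic. Since $A$ is the clock that drives coalescence along a line of descent, the types should then have no effect on the shape of the genealogy.

This sketch has two defects. The moments may be infinite, and even if finite they need not converge when the laws do. We deal with this by exponential tilting. Moreover, when multiple mergers survive in the limit, $A$ is random even without types. In that case we will find a different variance that has to vanish, and it involves four individuals.

\section{Main results}

\subsection{Overview of results}

Theorem~\ref{four} is the four-sample theorem. It says that a single-type limit for the size and for three particular binary trees, with two, three and four leaves, forces the limit for all trees, including those with multiple mergers. Corollary~\ref{realtime} restates this in terms of coalescence times.

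The remaining results concern the Brownian class. Theorem~\ref{yaglom} derives the genealogy from Yaglom's law, and Corollary~\ref{homog} shows how its time change reduces to ordinary time. Theorem~\ref{moments} gives two universal inequalities with sharp constants $2$ and $3/2$. Equality in either one forces the universal genealogy.

\subsection{Definitions}

We consider a sequence of branching populations indexed by $n$, each with a scale $a\ge1$. Everything may depend on $n$, including the type space. We drop $n$ from the notation, and limits are taken as $n\to\infty$. We write $\P_x$ for the law of the population started from type $x$, and set
\[
Y:=N/a,\qquad h(x):=\E_x[Y].
\]
Individuals with $h=0$ have no census descendants and are discarded. Types with $h=\infty$ almost surely do not occur. The \emph{size-biased law} $\Q_x$ is the law of a tree $\mathcal T$ with a distinguished census individual $\xi$, given by
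\[
\Q_x[Z(\mathcal T,\xi)]:=\frac1{\E_x[N]}\,\E_x\Big[\sum_{u\text{ census}}Z(\mathcal T,u)\Big].
\]
Here and below $\Q_x[\,\cdot\,]$ denotes expectation. The subscript is omitted when $x=o$.

A \emph{shape} is a rooted tree with leaves labelled $1,\dots,k$, in which every internal vertex $w$, called a \emph{node}, has $d_w\ge2$ children. We write $\bullet$ for the shape with one leaf and $\sa_d$ for the \emph{star}, which has one node and $d$ leaves. The three binary shapes that matter most are
\[
\spr:=\sa_2=(1,2),\qquad \sq:=((1,2),3),\qquad \sba:=((1,2),(3,4)).
\]
A \emph{clock} is a measurable function $c:E\to[0,1]$, and the \emph{depth} of an individual is the value of $c$ at its type. For a process run for $T$ generations, the natural depth of generation $j$ is $1-j/T$. The most recent common ancestors $U_i\wedge U_j$ of the sample are the nodes of a shape. This shape, together with the depths $(t_w)$ of its nodes, is the \emph{genealogy} $\Gamma_k$. On $\{N<k\}$ we give $\Gamma_k$ a cemetery value.

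A \emph{test function} for a shape $\st$ is a product $f=\prod_wf_w(t_w)$ of non-negative continuous functions on $[0,1]$. If $\st$ has $k$ leaves, an \emph{extension} of $\st$ is a shape $\st'$ with $k+1$ leaves which gives back $\st$ when the last leaf is deleted. This leaf is attached either to a node of $\st$ or to a new node on an edge, where we include an edge above the top of $\st$. A test function for $\st$ is also one for $\st'$.

We next describe the limits. The density of the split times of a Galton--Watson tree in \cite[Theorem 3.2]{J} is a mixture of products, with one factor for each node. We take this product form as a definition. A \emph{single-type law} $\K$ consists of the Laplace transform $\varphi$ of a probability measure on $(0,\infty)$, and of functions $\lambda_d(t,\theta)\ge0$ on $[0,1]\times(0,\infty)$ for $d\ge2$. We require that $\lambda_d$ and all its $\theta$-derivatives are jointly continuous, and that with $\Lambda(t,\theta):=\int_0^t\lambda_2(s,\theta)\,ds$,
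\begin{equation}\label{axioms}
-\varphi'(\theta)/\varphi(\theta)=\Lambda(1,\theta),\qquad -\partial_\theta\lambda_d=\lambda_{d+1}+(d-1)\Lambda\lambda_d .
\end{equation}
For a shape $\st$ and a test function $f$, put
\[
G^\theta_\st(t;f):=\int f\,\prod_w\lambda_{d_w}(t_w,\theta)\,dt_w,
\]
where the integral is over depths in $[0,t]$ that decrease from the top node towards the leaves. We set $G_\bullet:=1$. Then
\begin{equation}\label{consist}
\Lambda(t,\theta)\,G^\theta_\st(t;f)-\partial_\theta G^\theta_\st(t;f)=\sum_{\st'\text{ extends }\st}G^\theta_{\st'}(t;f).
\end{equation}
Indeed, by \eqref{axioms}, $-\partial_\theta$ either raises one degree $d_w$ by one or multiplies the integrand by $\sum_w(d_w-1)\Lambda(t_w,\theta)$. A new node on an edge multiplies the integrand by the increment of $\Lambda$ along that edge, and these increments add up to $\Lambda(t,\theta)+\sum_w(d_w-1)\Lambda(t_w,\theta)$.

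By \eqref{consist}, the functions $\theta\mapsto\varphi(\theta)G^\theta_\st(1;f)$ are completely monotone. For $f=1$, their sum over shapes with $k$ leaves is $(-1)^{k-1}\varphi^{(k-1)}$. Bernstein's theorem therefore gives a unique probability law $\K_k$ for $(Y,\Gamma_k)$, under which $Y$ has Laplace transform $\varphi$ and
\[
\K_k\big[Y^{k-1}e^{-\theta Y}f;\ \text{shape }\st\big]=\varphi(\theta)\,G^\theta_\st(1;f).
\]
Deleting the last leaf maps $\K_{k+1}$ to $\K_k$, again by \eqref{consist}.

We say that the genealogy \emph{converges to $\K$ at level $k$} if the law of $(Y,\Gamma_k)$ under $\Q$ converges weakly to $\K_k$. This implies convergence at all lower levels. When $a\to\infty$, it is equivalent to convergence at level $1$, that is of $Y$ alone, together with
\begin{equation}\label{level}
\Q\big[Y^{k-1}e^{-\theta Y}f;\ \text{shape }\st\big]\to\varphi(\theta)\,G^\theta_\st(1;f)
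\end{equation}
for all $\theta>0$, all shapes with $k$ leaves and all test functions.

The main examples come from continuous-state branching processes. Let $\psi$ be a branching mechanism with $\psi'(0+)$ finite and $\int^\infty dv/\psi(v)<\infty$, and let $u_t(\theta)$ solve $\partial_tu_t=-\psi(u_t)$ with $u_0=\theta$. Since $u_t'(\theta)=\exp(-\int_0^t\psi'(u_s(\theta))\,ds)$, the functions
\[
\varphi(\theta)=u_1'(\theta)/u_1'(0+),\qquad \lambda_d(t,\theta)=(-1)^d\psi^{(d)}(u_t(\theta))\,u_t'(\theta)^{d-1}
\]
satisfy \eqref{axioms}. The stable mechanisms correspond to the classes of \cite{HJP}, and time-dependent mechanisms describe varying environments. The choice $\psi(v)=v^2$ gives the \emph{Brownian law}
\begin{equation}\label{brownian}
\varphi(\theta)=(1+\theta)^{-2},\qquad\lambda_2(t,\theta)=2(1+\theta t)^{-2},\qquad\lambda_d=0\quad(d\ge3),
\end{equation}
under which $Y$ has the Gamma$(2,1)$ distribution.

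It is easy to pass from $\Q$ to the usual conditioning. The law $\P(\,\cdot\mid N>0)$ has density proportional to $1/Y$ with respect to $\Q$, and $\Q[1/Y]=a\,\P(N>0)/\E[N]$. Suppose that $a\to\infty$, that $Y$ converges under $\Q$ to a positive variable $Y_\infty$, and that the survival estimate $\Q[1/Y]\to\E[1/Y_\infty]<\infty$ holds. Then the density is uniformly integrable. Convergence at level $k$ is therefore equivalent to convergence of $(Y,\Gamma_k)$ under $\P(\,\cdot\mid N\ge k)$ to the law $\K_k$ reweighted by $1/Y$.

We say that \emph{Yaglom's law holds} if, with $a=\E[N\mid N>0]$, the law of $Y$ given $N>0$ converges to the standard exponential. The means agree, so $Y$ then converges to Gamma$(2,1)$ under $\Q$, and the survival estimate holds because $\Q[1/Y]=1$. Using $y^{-k}=\int_0^\infty\theta^{k-1}e^{-\theta y}d\theta/(k-1)!$, we find that under the reweighted Brownian law each ranked binary shape has density
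\begin{equation}\label{universal}
\frac{2^{k-1}}{(k-1)!}\int_0^\infty\frac{\theta^{k-1}}{(1+\theta)^2}\prod_w\frac1{(1+\theta t_w)^2}\,d\theta .
\end{equation}
With split times $1-t_w$, this is the universal critical genealogy $\bar\pi^{k,\mathsf{crit}}$ of \cite{HJR} and \cite[Theorem 3.6]{J}.

\subsection{Hypotheses}

Every random tree is a branching population, since the type of an individual may be taken to be its entire future subtree. Some condition is needed to give the branching property force. Ours is the analogue of asymptotic negligibility for triangular arrays. Let $X_0,\dots,X_J$ be the types along the ancestral line of $\xi$. All our results assume that
\begin{equation}\tag{H1}
\max_{0\le j\le J}h(X_j)\to0\quad\text{in $\Q$-probability.}
\end{equation}
This holds whenever $\sup_x\E_x[N]=o(a)$. It forces $a\to\infty$, because $h(X_J)=1/a$.

For the Brownian results we also exclude triple mergers:
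\begin{equation}\tag{H2}
\Q(Y>\delta,\ \Gamma_3\text{ has shape }\sa_3)\to0\quad\text{for every }\delta>0.
\end{equation}
Under Yaglom's law, (H2) says that three individuals sampled on $\{N\ge3\}$ form a star with probability tending to zero. It is automatic for binary branching. When $Y$ is tight, it also holds if (H1) remains true with $h(X_j)$ replaced by the sum of $h$ over the $j$th ancestor and its siblings (see the end of Section~\ref{secmom}).

\subsection{Four-sample results}

\begin{thm}\label{four}
Assume \textup{(H1)}. Let $c$ be any clock and $\K$ any single-type law. If the genealogy converges to $\K$ at level $4$, then it converges to $\K$ at every level.

In fact it is enough to have convergence at level $1$, together with \eqref{level} for the three shapes $\spr$, $\sq$ and $\sba$.
\end{thm}

Convergence at level $k$ keeps track of the exact discrete shape. When the clock is a physical time, one may prefer to record only the coalescence times, so that several nearly simultaneous mergers count as one. These times determine the partition process studied in \cite{J}.

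\begin{cor}\label{realtime}
Assume \textup{(H1)}, and suppose that depth is non-increasing along lines of descent. Let $\Delta_k$ be the array of depths of the individuals $U_i\wedge U_j$, $1\le i<j\le k$. If the law of $(Y,\Delta_k)$ under $\Q$ converges to its law under $\K_k$ for $k=4$, then it does so for every $k$.
\end{cor}

\subsection{Brownian results}

Here the clock is not given in advance, but is built from the law of $N$. Let
\begin{equation}\label{clock}
\gamma(x):=\frac{\E_x[N(N-1)e^{-N/a}]}{a\,\E_x[Ne^{-N/a}]},\qquad\text{and define $r(x)\in[0,1]$ by}\quad\frac{2r(x)}{1+r(x)}=\gamma(x)\wedge1 .
\end{equation}
If Yaglom's law holds from $x$, with $\E_x[N\mid N>0]/a\to\rho\in(0,1]$, then $r(x)\to\rho$. So $r$ measures the size of the progeny of an ancestor, given that it has any, relative to that of the whole population.

\begin{thm}\label{yaglom}
Assume \textup{(H1)} and \textup{(H2)}, and suppose that $Y$ converges to \textup{Gamma}$(2,1)$ under $\Q$. Then, with the clock $r$, the genealogy converges to the Brownian law at every level.

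In particular, if $a=\E[N\mid N>0]$ and \textup{(H1)}, \textup{(H2)} and Yaglom's law hold, then for every $k\ge2$ the law of $\Gamma_k$ given $N\ge k$ converges to the universal law \eqref{universal}.
\end{thm}

Neither hypothesis can be dropped. Let $M$ be geometric with mean $n$. Suppose that with probability $1/n$ the root has $M$ census children, and that otherwise it has none. Then (H1) and Yaglom's law hold, but every sample forms a star. Suppose instead that with probability $1/n$ the root has one child, whose type is $M$, and from which a deterministic binary comb with $M$ leaves grows. Then (H2) and Yaglom's law hold, but the shape $\sba$ never occurs.

The next statement illustrates how ordinary time is recovered.

\begin{cor}\label{homog}
Let $N_T$ be the size of generation $T$ in a time-homogeneous branching process with countably many types. Suppose that from each initial type $y$ Yaglom's law holds, with $\E_y[N_T\mid N_T>0]\sim\kappa T$ for a constant $\kappa>0$. Suppose that from $o$, with $a=\E[N_T\mid N_T>0]$, the hypotheses \textup{(H1)} and \textup{(H2)} hold, and that the type of the ancestor of $\xi$ in generation $\lfloor uT\rfloor$ is tight for each $u\in(0,1)$. Then the conclusion of Theorem~\ref{yaglom} holds when generation $j$ is given depth $1-j/T$.
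\end{cor}

Finally, Yaglom's law is extremal for two simple functionals of $N$.

\begin{thm}\label{moments}
Suppose that $\E[N^2]<\infty$, and that \textup{(H1)} and \textup{(H2)} hold with $a=\E[N^2]/(2\E[N])$. Then
\[
\liminf\ \frac{\P(N>0)\,\E[N^2]}{\E[N]^2}\ge2,\qquad\qquad\liminf\ \frac{\E[N]\,\E[N^3]}{\E[N^2]^2}\ge\frac32 .
\]
If either ratio converges to its lower bound, then with the clock $r$ the genealogy converges to the Brownian law at every level. If the first ratio does, then Yaglom's law holds, and the law of $\Gamma_k$ given $N\ge k$ converges to \eqref{universal}.
\end{thm}

Thus the second moment bound $\P(N>0)\ge\E[N]^2/\E[N^2]$ loses at least a factor of two in this setting. When it loses exactly two, as in Kolmogorov's estimate for critical Galton--Watson trees, both the size and the genealogy are determined.

\subsection{Further discussion of related literature}

The limit \eqref{universal} is the law of a sample from Popovic's Brownian coalescent point process \cite{Pop}. Following \cite{HJR,J}, it was obtained in varying environments in \cite{BFS,HPP}, and for branching Brownian motions modelling fully pushed fronts in \cite{ST}. Exact sampling formulas for multitype trees are given in \cite{AHP,JL}. Foutel-Rodier and Schertzer \cite{FS} developed a general method of moments, which reduces convergence of genealogies to computing a $k$-spine limit for every $k$. Under (H1), Theorem~\ref{four} stops this computation at $k=4$ whenever the limit is a single-type law.

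For general type spaces, the closest results we know are those of Foutel-Rodier \cite{FR} and of Horton and Powell \cite{HP}. The first assumes offspring moments of all orders and uniform convergence of the mean semigroup. The second assumes second moments and an exponential rate of convergence. Both treat time-homogeneous processes, and both prove convergence of the whole tree to the continuum random tree, which we do not address. Our results are of a different kind. They make no assumption on how the types evolve, and show instead that any asymptotic effect of the types must already be visible in small samples. Yaglom-type theorems for the size alone are known in many settings, such as non-local branching Markov processes \cite{HKMPR} and occupation numbers of branching random walks \cite{BCL,CL}. Wherever the limit is exponential with the right mean and (H1) and (H2) hold, Theorem~\ref{yaglom} supplies the genealogy.

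Several ideas are borrowed. The spine decomposition is that of Lyons, Pemantle and Peres \cite{LPP}. Weighting by $e^{-\theta Y}$ corresponds to the weight $s^{N_T}$ in \cite{J}, and is used to avoid moment assumptions in \cite{HJP,HPP}. Ren, Song and Sun \cite{RSS} proved Yaglom's theorem for Galton--Watson trees with two spines, and a factor of two appears in Lyons's capacity bounds for percolation on trees \cite{Ly}. For Cannings models, M\"ohle \cite{Mo} showed that the absence of triple mergers characterises Kingman's coalescent. There exchangeability is assumed, whereas here the irrelevance of the types has to be proved. Forcing an infinite family of statistics through one case of equality in the Cauchy--Schwarz inequality is the idea behind quasirandom graphs \cite{CGW}, and Theorem~\ref{moments} is in the spirit of the fourth moment theorem \cite{NP}.

We do not know whether four can be replaced by three in Theorem~\ref{four}. Limits with infinite mean, such as Neveu's process, are not covered.

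\subsection{Organisation of the paper}

Section~4 sets up the spine and the tilted measures, and proves that the members of a family may be replaced by their average. Section~5 proves Theorem~\ref{four} and Corollary~\ref{realtime}. Section~6 proves the Brownian results.

\section{Spines and changes of measure}

From now on we assume (H1), and that $Y$ is tight under $\Q$. Tightness follows from the hypotheses of each of the theorems.

\subsection{The spine}

Let $\xi_0,\dots,\xi_J=\xi$ be the ancestral line of $\xi$, so that $\xi_j$ has type $X_j$. The \emph{$j$th family} is the list $(x_i)$ of the types of $\xi_j$ and its siblings. The $0$th family consists of $X_0$ alone. Let $\F_j$ be generated by the families up to the $j$th and the positions of $\xi_1,\dots,\xi_j$ within them. Let $\G_j$ be the same without the position of $\xi_j$. Then $\F_{j-1}\subset\G_j\subset\F_j$ and $\{J\ge j\}\in\F_{j-1}$. Processes are frozen after time $J$, sums over $j$ run from $1$ to $J$, and maxima run from $0$ to $J$. We put
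\[
c_0:=1,\qquad c_j:=c(X_{j-1})\quad(j\ge1),
\]
so that for $j\ge1$, $c_j$ is the depth of the parent of the $j$th family.

Summing over the possible values of $\xi$ and using the branching property gives the usual description of $\Q_x$.
\begin{itemize}
\item Given $\F_{j-1}$, the $j$th family has the offspring law of $X_{j-1}$ weighted by $\sum_ih(x_i)$. Given $\G_j$, the individual $\xi_j$ is member $i$ with probability proportional to $h(x_i)$.
\item Given $\F_j$, the subtree of $\xi_j$, marked by $\xi$, has law $\Q_{X_j}$. The subtrees of the siblings of $\xi_1,\dots,\xi_j$ are independent of it and of each other, and have their original laws.
\item Let $Z\ge0$ be a function of the type of an individual and of its list of children. Then
\begin{equation}\label{many}
\E_x\Big[\sum_zZ(z)\sum_{y\text{ child of }z}h(\text{type of }y)\Big]=h(x)\,\Q_x\Big[\sum_jZ(\xi_{j-1})\Big].
\end{equation}
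\end{itemize}

\subsection{The tilted population}

Fix $\theta>0$ and let $F(x):=\E_x[e^{-\theta Y}]$. Weighting $\P_x$ by $e^{-\theta Y}/F(x)$ gives another branching population, in which the offspring law of $x$ is weighted by $\prod_iF(x_i)/F(x)$. Its mean function and its size-biased law are
\[
h^\theta(x)=\frac{\E_x[Ye^{-\theta Y}]}{F(x)},\qquad\Q^\theta_x[\,\cdot\,]=\frac{\Q_x[e^{-\theta Y}\,\cdot\,]}{\Q_x[e^{-\theta Y}]} .
\]
The function $\theta\mapsto h^\theta(x)$ is non-increasing, since its derivative is minus a variance. In particular
\begin{equation}\label{hbounds}
h(x)\,\Q_x[e^{-\theta Y}]\le h^\theta(x)\le h(x).
\end{equation}
As $Y$ is tight, $\Q[e^{-\theta Y}]$ is bounded away from zero. Hence $Y$ is bounded in every $L^p(\Q^\theta)$, and a sequence of events has vanishing probability under $\Q$ if and only if it does under $\Q^\theta$.

We apply the spine decomposition to the tilted population. With $(x_i)$ the $j$th family, set
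\[
H_j:=\sum_ih^\theta(x_i),\qquad S_j:=H_j-h^\theta(X_j),\qquad A:=\sum_jS_j .
\]
For a function $g$ on types, its \emph{family average} is
\[
\bar g(j):=\Q^\theta[g(X_j)\mid\G_j]=\frac1{H_j}\sum_ih^\theta(x_i)\,g(x_i).
\]
For a shape $\st$ with $k$ leaves and a test function $f$, let
\[
\mu^\theta_\st(x;f):=a^{-k}\,\E_x\Big[e^{-\theta Y}\sum_{(u_1,\dots,u_k)}f\Big],\qquad g_\st(x;f):=\frac{\mu^\theta_\st(x;f)}{\mu^\theta_\bullet(x)} .
\]
The sum is over $k$-tuples of distinct census individuals with shape $\st$, and $f$ is evaluated at the depths of their nodes. In the tilted population, $a^{-k}\sum f$ has mean $h^\theta g_\st$. Counting tuples gives
\begin{equation}\label{groot}
g_\st(x;f)\le\|f\|_\infty\,\Q^\theta_x[Y^{k-1}],\qquad g_\st(o;f)=\Q^\theta\big[Y^{k-1}f;\ \text{shape }\st\big]+O(1/a).
\end{equation}
So, given convergence at level $1$, statement \eqref{level} is equivalent to $g_\st(o;f)\to G^\theta_\st(1;f)$.

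We call an array of random variables $(e(j))_{0\le j\le J}$ \emph{tame} if $\max_j|e(j)|$ is bounded in $L^p(\Q^\theta)$ for every $p<\infty$, uniformly in $n$. We write $e(j)=o(1)$ if $\max_j|e(j)|\to0$ in probability. By Doob's inequality,
\begin{equation}\label{doob}
\text{if }\ \Q^\theta\big[\max_j|e(j)|\big]\to0,\quad\text{then}\quad\Q^\theta[e(j)\mid\G_j]=o(1).
\end{equation}
This applies in particular to any tame array which is $o(1)$.

\begin{lem}\label{tame}
The variable $A$ is bounded in every $L^p(\Q^\theta)$. The arrays $H_j$, $g_\st(X_j;f)$ and $\bar g_\st(j;f)$ are tame. Moreover $h_*:=\max_jh^\theta(X_j)$ tends to zero in every $L^p(\Q^\theta)$.
\end{lem}

\begin{proof}
The conditional mean of $Y$ given the whole spine and its families is $A+1/a$, which gives the first claim. Size-biasing increases the mean, so $h^\theta(x)\le\Q^\theta_x[Y]$ and hence $H_j\le\Q^\theta[Y\mid\F_j]$. By \eqref{groot}, $g_\st(X_j;f)\le\|f\|_\infty\Q^\theta[Y^{k-1}\mid\F_j]$, and the same holds for $\bar g_\st$ with $\G_j$ in place of $\F_j$. Now apply Doob's inequality. Finally $h_*\le\max_jH_j$, and $h_*\to0$ in probability by (H1) and \eqref{hbounds}.
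\end{proof}

\subsection{Averaging over a family}

Suppose that the top node of $\st$ has $d$ children, which carry the shapes $\st_1,\dots,\st_d$. Write $f=f_0\otimes f_1\otimes\dots\otimes f_d$, where $f_0$ acts on the top node and $f_l$ on $\st_l$. Abbreviate $g_l:=g_{\st_l}(\,\cdot\,;f_l)$. For the $j$th family, put
\[
D_j:=\frac1{H_j}\sum_{i_1,\dots,i_d\text{ distinct}}\ \prod_{l=1}^dh^\theta(x_{i_l})\,g_l(x_{i_l}),\qquad
E^{(d)}_j:=\frac1{H_j}\sum_{i_1,\dots,i_d\text{ distinct}}\ \prod_{l=1}^dh^\theta(x_{i_l}).
\]
Thus $D_j=E_j^{(d)}$ when $\st$ is a star. We note that
\begin{equation}\label{sj}
s_j:=E_j^{(2)}=\Q^\theta[S_j\mid\G_j],\qquad E_j^{(d)}\le s_jH_j^{d-2}.
\end{equation}
Decompose a tuple according to the individual at its top node, and apply \eqref{many} in the tilted population. This gives
\begin{equation}\label{top}
g_\st(x;f)=\Q^\theta_x\Big[\sum_jf_0(c_j)\,D_j\Big].
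\end{equation}
In particular, $g_\st(X_j;f)=\Q^\theta[\sum_{i>j}f_0(c_i)D_i\mid\F_j]$ is a non-negative supermartingale.

The next lemma is where (H1) does its main work. It treats together two quite different situations. In a family with a large total weight the members may have very different types, but they are numerous and so average out. Families with a small total weight are so frequent that, apart from a negligible proportion, their members must resemble one another.

\begin{lem}\label{average}
We have
\[
\Q^\theta\Big[\sum_j\Big|D_j-E_j^{(d)}\prod_{l=1}^d\bar g_l(j)\Big|\Big]\to0 .
\]
\end{lem}

\begin{proof}
Fix $l$, and let $V_j$ be the conditional variance of $g_l(X_j)$ given $\G_j$. We first show that
\begin{equation}\label{energy}
\sup_n\Q^\theta\Big[\sum_jV_j\Big]<\infty .
\end{equation}
Write the non-negative supermartingale $Z_j=g_l(X_j)$ as $M_j-K_j$, where $M$ is a martingale and $K$ is predictable and increasing with $K_0=0$. Put $Z_*=\max_jZ_j$. For $j\le m$ we have $\Q^\theta[K_m-K_{j-1}\mid\F_{j-1}]\le Z_{j-1}$. Hence
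\[
\Q^\theta[K_m^2]\le2\,\Q^\theta\Big[\sum_{j\le m}(K_j-K_{j-1})(K_m-K_{j-1})\Big]\le2\,\Q^\theta[K_mZ_*].
\]
Thus $\|K_m\|_2\le2\|Z_*\|_2$ and $\|M_m\|_2\le3\|Z_*\|_2$. Since $\Q^\theta[V_j]\le\Q^\theta[(M_j-M_{j-1})^2]$, Lemma~\ref{tame} gives \eqref{energy}.

Now fix the $j$th family and write $h_i=h^\theta(x_i)$. In the sum defining $D_j$ we replace the weights $h_ig_l(x_i)$ by $h_i\bar g_l(j)$, for one value of $l$ at a time. Both sets of weights have total $H_j\bar g_l(j)$, so the differences $\delta_i:=h_i(g_l(x_i)-\bar g_l(j))$ add up to zero. The quantity $\delta_i/H_j$ is the conditional covariance, given $\G_j$, of $g_l(X_j)$ and the indicator that $\xi_j$ is member $i$. Therefore
\begin{equation}\label{cov}
|\delta_i|\le\sqrt{V_j\,h_i\,(H_j-h_i)} .
\end{equation}

For $p\ne l$, let $w_p(i)$ be the weight currently used in position $p$. It is either $h_ig_p(x_i)$ or $h_i\bar g_p(j)$. When the indices $(i_p)_{p\ne l}$ are fixed, the sum of $\delta_i$ over the remaining members equals $-\sum_{q\ne l}\delta_{i_q}$. So the $l$th replacement changes $D_j$ by at most
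\[
\sum_{q\ne l}\Big(\frac1{H_j}\sum_iw_q(i)\,|\delta_i|\Big)\prod_{p\ne l,q}H_j\bar g_p(j).
\]
By \eqref{cov}, the bracket is at most
\[
\Q^\theta\Big[\big(g_q(X_j)+\bar g_q(j)\big)\sqrt{V_j\,h^\theta(X_j)\,S_j}\ \Big|\ \G_j\Big].
\]
The product over $p$ is $\G_j$-measurable. By Lemma~\ref{tame}, there is therefore a variable $\Xi$, bounded in every $L^p(\Q^\theta)$, such that the expected sum over $j$ of these changes is at most
\[
\Q^\theta\Big[\Xi\sum_j\sqrt{V_j\,h_*S_j}\Big]\le\Q^\theta\Big[\sum_jV_j\Big]^{1/2}\,\Q^\theta\big[\Xi^2h_*A\big]^{1/2}.
\]
This tends to zero by \eqref{energy} and Lemma~\ref{tame}.
\end{proof}

\section{Proofs of the four-sample results}

\subsection{Regular shapes}

Fix a clock $c$ and a single-type law $\K$. For an array such that $e(j)$ is $\G_j$-measurable, define
\[
\nu^\theta(e):=e(0)+\Q^\theta\Big[\sum_jS_j\,e(j)\Big]=e(0)+\Q^\theta\Big[\sum_js_j\,e(j)\Big].
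\]
This gives unit mass to the root, and weights each other family by the tilted number of pairs that coalesce in it. We call $e$ \emph{$\theta$-negligible} if $\nu^\theta(|e|\wedge1)\to0$. Three properties will be used.
\begin{enumerate}
\item[(N1)] An array which is $o(1)$ is $\theta$-negligible. So is the product of a $\theta$-negligible array with an array $e'$ for which $\max_j|e'(j)|$ is tight.
\item[(N2)] If $e$ is tame and $\theta$-negligible, then $\nu^\theta(|e|)\to0$.
\item[(N3)] If $0<\theta'<\theta$, then every $\theta'$-negligible array is $\theta$-negligible.
\end{enumerate}
Property (N1) holds because $A$ is uniformly integrable. For (N2), use $|e|\le K(|e|\wedge1)+e^2/K$ for large $K$, and note that $\nu^\theta(e^2)$ is bounded. For (N3), observe that $S_j$ is non-increasing in $\theta$ and that $d\Q^\theta/d\Q^{\theta'}\le1/\Q[e^{-\theta Y}]$.

We say that a shape $\st$ is \emph{$\theta$-regular} if, for every test function $f$, the array
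\[
\bar g_\st(j;f)-G^\theta_\st(c_j;f)
\]
is $\theta$-negligible. The shape $\bullet$ is always regular. The entry $j=0$ shows that a $\theta$-regular shape satisfies $g_\st(o;f)\to G^\theta_\st(1;f)$, which is what we need to prove. The other entries are there to make an induction possible.

\begin{lem}\label{glue}
Suppose that the top node of $\st$ has $d$ children, carrying the shapes $\st_1,\dots,\st_d$. If $\sa_d$ and $\st_1,\dots,\st_d$ are $\theta$-regular, then so is $\st$.
\end{lem}

\begin{proof}
Write $G_l(t):=G^\theta_{\st_l}(t;f_l)$, and let
\[
R:=\sum_j\Big|D_j-E^{(d)}_j\prod_lG_l(c_j)\Big| .
\]
By Lemma~\ref{average} and \eqref{sj},
\[
\Q^\theta[R]\le\nu^\theta\Big(H_j^{d-2}\Big|\prod_l\bar g_l(j)-\prod_lG_l(c_j)\Big|\Big)+o(1).
\]
The array on the right is tame, and it is $\theta$-negligible by the regularity of the $\st_l$ and (N1). So (N2) gives $\Q^\theta[R]\to0$.

Put $\hat f:=f_0\prod_lG_l$, which is a test function for $\sa_d$. By \eqref{top},
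\[
|g_\st(x;f)-g_{\sa_d}(x;\hat f)|\le\|f_0\|_\infty\,\Q^\theta_x[R]\qquad\text{for every type }x.
\]
The terms of $R$ are non-negative, so $\Q^\theta_{X_j}[R]\le\Q^\theta[R\mid\F_j]$. Taking family averages and using \eqref{doob}, we get
\[
\bar g_\st(j;f)=\bar g_{\sa_d}(j;\hat f)+o(1).
\]
Since $\sa_d$ is $\theta$-regular and $G^\theta_{\sa_d}(t;\hat f)=G^\theta_\st(t;f)$, the lemma follows.
\end{proof}

\subsection{Pairs}

This is the only step that uses the assumed convergence for $\spr$, $\sq$ and $\sba$.

\begin{lem}\label{pair}
Under the hypotheses of Theorem~\ref{four}, the shape $\spr$ is $\theta$-regular for every $\theta>0$.
\end{lem}

\begin{proof}
Let $f$ be a test function for $\spr$, and write $\bar g(j)=\bar g_\spr(j;f)$ and $G(t)=G^\theta_\spr(t;f)$. The entry $\bar g(0)-G(1)$ tends to zero by hypothesis. By \eqref{top} and Lemma~\ref{average},
\begin{align*}
\Q^\theta\Big[\sum_js_j\,\bar g(j)^2\Big]&=g_\sba(o;1\otimes f\otimes f)+o(1),\\
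\Q^\theta\Big[\sum_js_j\,G(c_j)\,\bar g(j)\Big]&=g_\sq(o;G\otimes f)+o(1),\\
\Q^\theta\Big[\sum_js_j\,G(c_j)^2\Big]&=g_\spr(o;G^2).
\end{align*}
By hypothesis, all three right-hand sides converge to $\int_0^1\lambda_2(t,\theta)G(t)^2dt$. Hence
\[
\Q^\theta\Big[\sum_js_j\big(\bar g(j)-G(c_j)\big)^2\Big]\to0.\qedhere
\]
\end{proof}

\subsection{Stars}

Lemma~\ref{glue} says nothing about stars. We reach them by differentiating in $\theta$, which amounts to adding a leaf.

\begin{lem}\label{star}
Let $k\ge2$. If all shapes with at most $k$ leaves are $\theta$-regular for every $\theta>0$, then so are all shapes with $k+1$ leaves.
\end{lem}

\begin{proof}
Lemma~\ref{glue} deals with every shape with $k+1$ leaves except $\sa_{k+1}$.

We first express regularity in terms of quantities that depend smoothly on $\theta$. For any shape $\st$, with $(x_i)$ the $j$th family, let
\[
e^\theta_\st(j;f):=\frac{\sum_i\big(\mu^\theta_\st(x_i;f)-\mu^\theta_\bullet(x_i)\,G^\theta_\st(c_j;f)\big)}{\sum_ih(x_i)},\qquad\kappa_j:=\frac{H_j}{\sum_ih(x_i)} .
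\]
Since $\mu^\theta_\st=Fh^\theta g_\st$,
\[
e^\theta_\st(j;f)=\kappa_j\,\Q^\theta\big[F(X_j)\big(g_\st(X_j;f)-G^\theta_\st(c_j;f)\big)\mid\G_j\big].
\]
We have $0\le1-F\le1\wedge\theta h$. So (H1), Lemma~\ref{tame} and \eqref{doob} give
\[
e^\theta_\st(j;f)=\kappa_j\big(\bar g_\st(j;f)-G^\theta_\st(c_j;f)+o(1)\big).
\]
By \eqref{hbounds}, $\Q[e^{-\theta Y}\mid\G_j]\le\kappa_j\le1$. Stopping at the first $j$ with $\kappa_j<\eta$ yields $\Q[e^{-\theta Y};\min_j\kappa_j<\eta]\le\eta$. Thus, for every $K$,
\[
\Q\big(\min_j\kappa_j<\eta\big)\le\Q(Y>K)+e^{\theta K}\eta ,
\]
and so $\max_j1/\kappa_j$ is tight. By (N1), the shape $\st$ is $\theta$-regular if and only if $e^\theta_\st(\,\cdot\,;f)$ is $\theta$-negligible for every $f$.

Now take $\st=\sa_k$. For every $p\ge0$,
\[
|\partial_\theta^p\mu^\theta_\st(x;f)|\le\|f\|_\infty\,h(x)\sup_{y\ge0}y^{k-1+p}e^{-\theta y},
\]
and there is a similar bound for $\mu^\theta_\bullet$. Hence $\partial_\theta^2e^\theta_\st$ is bounded by a deterministic constant, uniformly in $n$ and $j$ and locally uniformly in $\theta>0$. For small $\eta>0$, therefore,
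\[
\partial_\theta e^\theta_\st=\eta^{-1}\big(e^\theta_\st-e^{\theta-\eta}_\st\big)+O(\eta).
\]
Both arrays in the bracket are $\theta$-negligible, the second by (N3). Letting $n\to\infty$ and then $\eta\downarrow0$, we see that $\partial_\theta e^\theta_\st$ is $\theta$-negligible.

Differentiating $\mu^\theta_\st$ brings down a factor $Y=(N-k)/a+k/a$, and $N-k$ is the number of ways of adding one more census individual to a $k$-tuple. Thus
\[
-\partial_\theta\mu^\theta_\st(x;f)=\sum_{\st'\text{ extends }\st}\mu^\theta_{\st'}(x;f)+\frac ka\,\mu^\theta_\st(x;f),\qquad-\partial_\theta\mu^\theta_\bullet(x)=\mu^\theta_\spr(x;1)+\frac1a\,\mu^\theta_\bullet(x).
\]
Combining these identities with \eqref{consist} and with $G^\theta_\spr(t;1)=\Lambda(t,\theta)$, we obtain
\[
-\partial_\theta e^\theta_\st(j;f)=\sum_{\st'\text{ extends }\st}e^\theta_{\st'}(j;f)-G^\theta_\st(c_j;f)\,e^\theta_\spr(j;1)+O(1/a).
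\]
Exactly one extension of $\sa_k$ is a star. Every term in this equation other than $e^\theta_{\sa_{k+1}}(j;f)$ is already known to be $\theta$-negligible, so this one is too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
By Lemmas~\ref{pair} and~\ref{star} and induction, every shape is $\theta$-regular for every $\theta>0$. The entry $j=0$, together with \eqref{groot} and convergence at level $1$, gives \eqref{level} for all shapes.
\end{proof}

\subsection{Coalescence times}

\begin{proof}[Proof of Corollary~\ref{realtime}]
For $\eta>0$, divide the depths into the cells $((i-1)\eta,i\eta]$, $i\ge0$. Keep the root, the census individuals, and each individual whose cell differs from that of its parent. Declare the parent of a kept individual to be its latest kept strict ancestor. By the branching property, this is a branching population with the same $N$ and the same $h$. Its spine is a subsequence of the old one, so (H1) holds for any choice of $\eta=\eta_n$.

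Since depth is monotone, the new most recent common ancestor of $U_i$ and $U_j$ is the first ancestor of $U_i\wedge U_j$ lying in the same cell as $U_i\wedge U_j$. So depths change by at most $\eta$. The new shape is obtained by contracting each edge between two nodes in the same cell, and it is determined by the cells of the entries of $\Delta_k$.

Under $\K_4$ the depths have a density. So for fixed $\eta$, the new shape converges, jointly with $(Y,\Delta_4)$, to the contraction of the shape under $\K_4$. The probability under $\K_4$ that any edge is contracted tends to zero with $\eta$. Consequently, if $\eta_n\to0$ slowly enough, the new populations converge to $\K$ at level $4$. By Theorem~\ref{four} they converge at every level. Their depth arrays are within $\eta_n$ of the original ones, which proves the claim.
\end{proof}

\section{Proofs of the Brownian results}

\subsection{Tilted moments}\label{secmom}

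We begin by making the calculation of Section~2 rigorous.

\begin{lem}\label{third}
Assume \textup{(H2)} and fix $\theta>0$. Then $\max_jH_j\to0$ in every $L^p(\Q^\theta)$, and
\[
\Q^\theta[Y]=\Q^\theta[A]+o(1),\qquad\Q^\theta[Y^2]=\tfrac32\,\Q^\theta[A^2]+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{top}, \eqref{groot} and (H2),
\[
\Q^\theta\Big[\sum_jE_j^{(3)}\Big]=g_{\sa_3}(o;1)=\Q^\theta[Y^2;\ \text{shape }\sa_3]+O(1/a)\to0 .
\]
With $h_i=h^\theta(x_i)$, expanding the square gives
\[
\Q^\theta[S_j^2\mid\G_j]=\frac1{H_j}\sum_ih_i\Big(\sum_{l\ne i}h_l\Big)^2=E_j^{(3)}+\frac1{H_j}\sum_{i\ne l}h_ih_l^2=E_j^{(3)}+\Q^\theta[h^\theta(X_j)S_j\mid\G_j].
\]
Hence $\Q^\theta[\sum_jS_j^2]\le o(1)+\Q^\theta[h_*A]\to0$. Since $H_j\le h_*+S_j$ and $H_j$ is tame, the first claim follows.

For $\spr$ we have $D_j=s_j$. For $\sq$, with $f=1$, we have $D_j=\Q^\theta[S_j\,g_\spr(X_j;1)\mid\G_j]$. So \eqref{top} gives
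\[
g_\spr(o;1)=\Q^\theta[A],\qquad g_\sq(o;1)=\Q^\theta\Big[\sum_{i<j}S_iS_j\Big]=\tfrac12\Q^\theta[A^2]+o(1).
\]
The shapes with three leaves are $\sa_3$ and the three relabellings of $\sq$. Summing \eqref{groot} over shapes completes the proof.
\end{proof}

Conversely, we always have $g_{\sa_3}(o;1)\le\Q^\theta[A\max_jH_j]$ by \eqref{sj}. Together with $h^\theta\le h$, this justifies the sufficient condition for (H2) given in Section~3.3.

\subsection{Yaglom's law}

\begin{proof}[Proof of Theorem~\ref{yaglom}]
We take $\theta=1$, $c=r$ and the Brownian law \eqref{brownian}. Then $\Lambda(t):=\Lambda(t,1)=2t/(1+t)$ is a homeomorphism of $[0,1]$, and \eqref{clock} reads $\Lambda(r(x))=g_\spr(x;1)\wedge1$.

The function $y^pe^{-y}$ is bounded and continuous, so the moments of $Y$ under $\Q^1$ converge to those of the Gamma law with shape $2$ and rate $2$. Thus $\Q^1[Y]\to1$ and $\Q^1[Y^2]\to3/2$. By Lemma~\ref{third}, $\Q^1[A]\to1$ and $\Q^1[A^2]\to1$, so that
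\[
A\to1\quad\text{in }L^2(\Q^1).
\]
Let $A_j:=\sum_{i\le j}S_i$. Then $g_\spr(X_j;1)=\Q^1[A\mid\F_j]-A_j$, and Doob's inequality gives
\begin{equation}\label{monotone}
\Lambda(r(X_j))=1-A_j+o(1).
\end{equation}
In particular $r(X_j)=c_j+o(1)$, because $\max_jS_j\to0$.

Let $f$ be a test function for $\spr$. By \eqref{monotone}, the sum $\sum_{i>j}S_if(c_i)$ is, up to $o(1)$, a Riemann sum for $f\circ\Lambda^{-1}$ whose mesh tends to zero. Hence, uniformly in $j$,
\[
\sum_{i>j}S_if(c_i)=\int_0^{\Lambda(c_j)}f(\Lambda^{-1}(s))\,ds+o(1)=G^1_\spr(c_j;f)+o(1).
\]
The error is tame, since it is at most $\|f\|_\infty(A+1)$. The conditional expectation of the left-hand side given $\G_j$ is $\bar g_\spr(j;f)$. So \eqref{doob} shows that $\spr$ is $1$-regular.

For $d\ge3$, \eqref{sj} and Lemma~\ref{third} give $\Q^1[\sum_iE_i^{(d)}]\le\Q^1[A\max_iH_i^{d-2}]\to0$. Therefore
\[
\bar g_{\sa_d}(j;f)\le\|f\|_\infty\,\Q^1\Big[\sum_iE_i^{(d)}\ \Big|\ \G_j\Big]=o(1).
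\]
As $\lambda_d=0$, the star $\sa_d$ is $1$-regular. By Lemma~\ref{glue} and induction, every shape is $1$-regular. So \eqref{level} holds at $\theta=1$ for all shapes and test functions.

It remains to pass to other values of $\theta$. Let $\st$ have $k$ leaves, and let $\K'$ be a subsequential limit of the law of $(Y,\Gamma_k)$ under $\Q$. Sum \eqref{level} over the shapes with $k+p$ leaves that restrict to $\st$. Since $\K_{k+p}$ projects to $\K_k$, this gives
\[
\K'\big[Y^{k-1+p}e^{-Y}f;\ \text{shape }\st\big]=\K_k\big[Y^{k-1+p}e^{-Y}f;\ \text{shape }\st\big],\qquad p\ge0 .
\]
So the functions $\theta\mapsto\K'[Y^{k-1}e^{-\theta Y}f;\text{shape }\st]$ and $\theta\mapsto\K_k[Y^{k-1}e^{-\theta Y}f;\text{shape }\st]$ have the same derivatives at $\theta=1$. They are analytic on $(0,\infty)$, hence equal. As $Y>0$ under both laws, $\K'=\K_k$.

The second statement follows from the discussion of conditioning in Section~3.2.
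\end{proof}

\begin{proof}[Proof of Corollary~\ref{homog}]
Include the generation in the type, and fix $u\in(0,1)$. For each fixed $y$, Yaglom's law from $y$ shows that an individual of type $y$ in generation $\lfloor uT\rfloor$ has $r\to1-u$. By tightness, $r(X_{\lfloor uT\rfloor})\to1-u$ in $\Q$-probability. By \eqref{monotone}, $r(X_j)$ is uniformly close to a non-increasing sequence in $[0,1]$. Hence $\max_j|r(X_j)-(1-j/T)|\to0$ in probability.

Every node of $\Gamma_k$ is an ancestor of some $U_i$. On $\{N\ge k\}$, each $U_i$ has the same joint law with the tree as $\xi$. So the two clocks give the same limit, and Theorem~\ref{yaglom} applies.
\end{proof}

\subsection{The extremal inequalities}

\begin{lem}\label{schwarz}
Assume \textup{(H2)}, and suppose that $Y$ converges under $\Q$ to a variable in $[0,\infty)$ with Laplace transform $\varphi$. Then $W:=\varphi\varphi''-\frac32(\varphi')^2$ is non-negative and non-increasing on $(0,\infty)$.
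\end{lem}

\begin{proof}
Fix $\theta>0$ and let $y_p:=\lim\Q^\theta[Y^p]=(-1)^p\varphi^{(p)}(\theta)/\varphi(\theta)$. Then
\[
W=\varphi^2\big(y_2-\tfrac32y_1^2\big),\qquad W'=-\varphi^2\,(y_3-2y_1y_2).
\]
Pass to a subsequence along which $\Q^\theta[A^p]\to\alpha_p$ for $p=1,2,3$. By Lemma~\ref{third}, $y_1=\alpha_1$ and $y_2=\frac32\alpha_2$, so $W\ge0$. It remains to prove that $y_3\ge3\alpha_1\alpha_2$.

The binary shapes with four leaves are the twelve relabellings of the comb $(((1,2),3),4)$ and the three relabellings of $\sba$. By \eqref{top}, as in the proof of Lemma~\ref{third}, the comb has $g(o;1)=\Q^\theta[\sum_{i<j<l}S_iS_jS_l]$. This converges to $\alpha_3/6$, because $\max_jS_j\to0$.

For $\sba$, write $g=g_\spr(\,\cdot\,;1)$. We have $g(X_{j-1})=\Q^\theta[s_j+\bar g(j)\mid\F_{j-1}]$. Use Jensen's inequality twice, together with $(s+v)^3\le v^3+3s(s+v)^2$ for $s,v\ge0$. This gives
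\[
\Q^\theta[g(X_{j-1})^3]\le\Q^\theta[g(X_j)^3]+3\,\Q^\theta\big[s_j(s_j+\bar g(j))^2\big].
\]
Sum over $j$, noting that $g(X_J)=0$ and that $g(X_j)$ is tame. Since $s_j\le H_j$, Lemmas~\ref{third} and~\ref{average} yield
\[
g(o)^3\le3\,\Q^\theta\Big[\sum_js_j\,\bar g(j)^2\Big]+o(1)=3\,g_\sba(o;1)+o(1).
\]
Now $g(o)\to\alpha_1$, so summing \eqref{groot} over the binary shapes gives $y_3\ge2\alpha_3+\alpha_1^3$.

If $\alpha_1=0$ there is nothing more to prove. Otherwise $\alpha_3\ge\alpha_2^2/\alpha_1$ by the Cauchy--Schwarz inequality, and so
\[
y_3-3\alpha_1\alpha_2\ge\frac{(2\alpha_2-\alpha_1^2)(\alpha_2-\alpha_1^2)}{\alpha_1}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
The choice of $a$ gives $\Q[Y]=2$, so $Y$ is tight. The two ratios equal $2\Q[1/Y]$ and $\Q[Y^2]/4$ respectively. Consider any subsequence along which $Y$ converges in law, to $Y_\infty$ say, with Laplace transform $\varphi$. Then $\E[Y_\infty]\le2$. The function $w:=\varphi^{-1/2}$ satisfies
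\[
w(0)=1,\qquad w'(0+)=\tfrac12\E[Y_\infty]\le1,\qquad w''=-\tfrac12\varphi^{-5/2}\,W .
\]
By Lemma~\ref{schwarz}, $w$ is concave. Hence $\varphi(\theta)\ge(1+\theta)^{-2}$, and Fatou's lemma gives
\[
\liminf\Q[1/Y]=\liminf\int_0^\infty\Q[e^{-\theta Y}]\,d\theta\ge\int_0^\infty\varphi(\theta)\,d\theta\ge1 .
\]
This proves the first inequality, and shows that $\Q[1/Y]\to1$ forces $\varphi(\theta)=(1+\theta)^{-2}$.

For the second inequality we may assume that $\Q[Y^2]$ is bounded along the subsequence. Then $\E[Y_\infty]=2$, and
\[
\liminf\Q[Y^2]\ge\E[Y_\infty^2]=6+W(0+)\ge6 .
\]
If $\Q[Y^2]\to6$, then $W(0+)=0$, and Lemma~\ref{schwarz} gives $W\equiv0$. So $w(\theta)=1+\theta$, and again $\varphi(\theta)=(1+\theta)^{-2}$.

In either case of equality, every subsequential limit of $Y$ is Gamma$(2,1)$, and Theorem~\ref{yaglom} applies. In the first case we also have the survival estimate $\Q[1/Y]\to1$, and $\E[N\mid N>0]=a/\Q[1/Y]\sim a$. Yaglom's law and the conditional convergence of $\Gamma_k$ follow as in Section~3.2.
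\end{proof}

\end{document}
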